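\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}

\begin{document}

\title[Reider's Theorem in Arbitrary Rank]{Reider's Theorem in Arbitrary Rank\\ and Positivity of Tautological Bundles}
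\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Reider theorem for nef vector bundles $E$ of any rank over a surface $X$. If $c_1^2(E)-c_2(E)>4k$, the sections of $K_X\otimes \sym^m E\otimes \det E$ separate every local complete intersection subscheme of length $k$, unless a curve satisfying Reider's inequality obstructs it. The constant is optimal, and depends on neither $m$ nor the rank. For $m=1$, a finer statement extends the Beltrametti--Sommese criterion to higher rank. We deduce Fujita's very ampleness conjecture for scrolls of degree at least $9$ over surfaces, in every dimension. We also obtain numerical conditions for tautological bundles over the Hilbert scheme of points to be big and nef.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a vector bundle over a smooth complex projective surface $X$. We say that $F$ \emph{separates} a zero-dimensional subscheme $Z$ if the restriction
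\[
H^0(X,F)\to H^0(X,F\otimes \cO_Z)
\]
is onto. The targets of these maps are the fibers of the tautological bundle $F^{[k]}$ over the Hilbert scheme $X^{[k]}$ of $k$ points. When all subschemes of length $k$ are separated, $F$ is called $(k-1)$-very ample, and then $F^{[k]}$ is globally generated.

Oprea \cite{O}, following Bini, Boissi\`ere and Flamini \cite{BBF}, used the Segre integrals of \cite{MOP} to show that $F^{[k]}$ is big and nef in many situations. His theorems take $(k-1)$-very ampleness as a hypothesis. For line bundles, the hypothesis can be checked with the theorem of Reider \cite{R} and Beltrametti--Sommese \cite{BS}. It states that if $L$ is nef, $L^2>4k$, and $K_X+L$ is not $(k-1)$-very ample, then there is an effective divisor $D\neq 0$ with
\begin{equation}\label{bs}
L-2D \text{ big},\qquad L.D-k\leq D^2<\frac{L.D}{2}<k.
\end{equation}
The lack of such a criterion in higher rank is pointed out in \cite[Remark 2.3]{O}. The purpose of this paper is to provide one.

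The bundles which replace $K_X+L$ are those of the Griffiths vanishing theorem. For a nef bundle $E$ of rank $r$, we set
\[
F_m=K_X\otimes \sym^m E\otimes \det E,\qquad L=c_1(E),\qquad s=s_2(E)=c_1^2(E)-c_2(E).
\]
We allow $E$ to be $\QQ$-twisted. Every vector bundle can then be written as $F_1$, and nefness of $E$ is the positivity we ask of it. The earlier results known to us on the generation of $F_m$ need one of the following additional inputs:
\begin{itemize}
\item[$(a)$] $E$ is globally generated, which reduces the question to rank $1$, see \cite[Proposition 4.5]{BBF} and \cite{LM};
\item[$(b)$] $F_m$ is twisted by a further power of an ample line bundle \cite{dC};
\item[$(c)$] a lower bound for the Seshadri constants of $E$ is available \cite{FM,H};
\item[$(d)$] $X$ is a $K3$ surface of Picard rank $1$, and the bundle is stable with primitive determinant \cite[Proposition 2.2]{MOP}.
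\end{itemize}
However, an ample bundle may have no sections, and its Seshadri constants may be arbitrarily small.

\subsection{Results} We show that the Segre number $s$ plays the role of $L^2$, while the exceptional curves are governed by $\det E$.
\begin{itemize}
\item[$(i)$] If $L^2>4k$ and $s\geq 2k$, then either $F_1$ is $(k-1)$-very ample, or some effective divisor satisfies exactly the conditions \eqref{bs}, see Theorem~\ref{thmA}.
\item[$(ii)$] If $s>4k$, then for every $m\geq 0$ the bundle $F_m$ separates each local complete intersection subscheme of length $k$, unless the subscheme is obstructed by an effective divisor $D$ with
\[
L-D\text{ big},\qquad 0<D.(L-D)\leq k.
\]
For arbitrary subschemes, $s>8k$ is enough. This is Theorem~\ref{thmB}, our main result. The bound $4k$ is optimal for every $m$ and every $r\geq 2$.
\item[$(iii)$] If $E$ is an ample vector bundle with $s\geq 5$, then $F_m$ is globally generated for all $m\geq 1$, with no exceptions, see Theorem~\ref{thmC}.
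\item[$(iv)$] We give numerical conditions, over any surface, for $F_m^{[k]}$ to be big and nef, see Theorem~\ref{thmD}.
\end{itemize}

The proof of $(i)$ follows Reider in using Bogomolov's inequality. For higher symmetric powers the discriminant can have the wrong sign, and $(ii)$ needs another method. As in Sakai's proof of Reider's theorem \cite{S}, we use singular divisors and vanishing, but now over $\PP(E)$. Two points are new in this context. The K-semistability of projective space lets us choose the divisor with mild singularities along the general fiber, at a cost independent of the rank. The canonical bundle formula then bounds the remaining singularities by $\det E$.

\subsection{Applications} Fujita conjectured that $K_Y+jA$ is very ample for $j\geq n+2$ whenever $A$ is an ample line bundle over a smooth projective $n$-fold $Y$. A proof of the companion freeness conjecture was recently announced \cite{OAI}, but much less is known about very ampleness. For projective bundles over curves, it was proved by Dao \cite{D}. Consider now a scroll over a surface,
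\[
Y=\PP(E),\qquad A=\cO_{\PP(E)}(1),\qquad E\text{ ample}.
\]
In Theorem~\ref{thmC} we show that
\[
A^n\geq 9\implies K_Y+jA\text{ is very ample for all }j\geq n+1.
\]
Thus the conjecture holds for these scrolls, in every dimension and with one unit to spare. We do not settle it for scrolls of degree at most $8$, nor for polarizations of higher degree along the fibers.

A second application concerns the bundles in Demailly's vanishing theorem. For every ample $E$, every $h\geq 3$, and all $m_i\geq 0$ not all zero, the bundle
\begin{equation}\label{dem}
K_X\otimes \sym^{m_1}E\otimes\dots\otimes \sym^{m_h}E\otimes (\det E)^{\otimes h}
\end{equation}
is globally generated, see Corollary~\ref{cordem}.

\subsection{Plan of the paper} Section~\ref{seccurves} contains the construction of the obstructing curves, which is common to both criteria. We treat $m=1$ in Section~\ref{secone}, and arbitrary symmetric powers in Section~\ref{secsym}. These two sections are independent of each other. Scrolls are studied in Section~\ref{secscroll}, and tautological bundles in Section~\ref{sectaut}.

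\section{Obstructing curves}\label{seccurves}

Throughout, $E=E_0\langle\gamma\rangle$ is a nef $\QQ$-twisted bundle of rank $r$, in the sense of \cite[Section 6.2]{L}. Let $\pi\colon Y=\PP(E)\to X$ be the bundle of one-dimensional quotients, with tautological class $\xi$. Then $\xi$ and $L$ are nef, and
\begin{equation}\label{basic}
K_Y+r\xi=\pi^*(K_X+L),\qquad \xi^{r+1}=s\leq L^2,
\end{equation}
where the inequality holds by \cite[Theorem 8.2.1]{L}. Whenever we write $F_m$, we assume that $(r+m)\gamma$ is an integral divisor, so that
\[
F_m=\pi_*\cO_Y\big(K_Y+(r+m)\xi\big)
\]
is a vector bundle. Any $F$ equals $F_1$ for $E_0=F\otimes K_X^{-1}$ and $\gamma=-\frac{1}{r+1}c_1(E_0)$, though the resulting $E$ need not be nef.

Fix $m$ and write $F=F_m$. We say that an effective divisor $D\neq 0$ \emph{obstructs} $Z$ if $F$ has a quotient $Q$ which is a pure $\cO_D$-module, generically free of rank $1$, such that
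\[
H^0(Q)\to H^0(Q\otimes\cO_Z)\quad\text{is not onto.}
\]
In this case $F$ does not separate $Z$. Our theorems prove the converse.

Assume then that $F$ does not separate a subscheme $Z$ of length $k$. Pick a linear form $\lambda\neq 0$ on $H^0(F\otimes\cO_Z)$ which vanishes on the image of $H^0(F)$. Let $T$ be the quotient of $F\otimes \cO_Z$ by the largest subsheaf on which $\lambda$ vanishes. The map
\[
H^0(T)\to H^0(\cO_Z)^\vee,\qquad t\mapsto \big(f\mapsto\lambda(ft)\big)
\]
is injective, so the length $\ell$ of $T$ satisfies $1\leq \ell\leq k$. Let $F'$ be the kernel of $F\to T$. The form $\lambda$ is the composition of the connecting map $H^0(T)\to H^1(F')$ with some element
\[
\phi\in H^1(F')^\vee=\Ext^1(F',K_X).
\]
This element defines a nonsplit extension of torsion-free sheaves
\begin{equation}\label{ext}
0\to K_X\to G\to F'\to 0.
\end{equation}
We write $\eta$ for the tautological class of $\PP(\sym^mE)=\PP(F)$. It is nef.

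\begin{Proposition}\label{curve}
Let $D_0$ be an effective divisor such that the inclusion $K_X\to K_X(D_0)$ extends to $G$. Then $Z$ is obstructed by a divisor $0<D\leq D_0$, and $F\to T$ factors through the corresponding quotient $Q$. If $\Gamma\subset\PP(F)$ is the closure of the section which $Q$ defines over the generic points of $D$, then
\begin{equation}\label{key}
\eta.\Gamma+D.(L-D)\leq \ell.
\end{equation}
In particular $D.(L-D)\leq k$. If equality holds in \eqref{key}, then $Q$ is a line bundle over $D$, and the kernel of $Q\to T$ is $\omega_D$.
\end{Proposition}

\begin{proof}
The image of $G\to K_X(D_0)$ has the form $I_W\otimes K_X(D)$, with $W$ finite and $D\leq D_0$. It contains $K_X$, so $D$ is effective and $W\subset D$. Since \eqref{ext} does not split, $D\neq 0$. Dividing by $K_X$, we obtain a surjection
\[
\psi\colon F'\to Q':=I_W\cdot\omega_D,
\]
and \eqref{ext} is pulled back from an extension of $Q'$ by $K_X$. Hence $\phi$ factors through $H^1(F')\to H^1(Q')$. Setting $Q=F/\ker\psi$, we have
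\[
0\to Q'\to Q\to T\to 0.
\]
The form $\lambda$ factors through the connecting map $H^0(T)\to H^1(Q')$, so it vanishes on the image of $H^0(Q)$.

A zero-dimensional subsheaf of $Q$ meets the pure sheaf $Q'$ trivially. It therefore embeds in $T$, and $\lambda$ vanishes on it, so it is zero by the choice of $T$. Thus $Q$ is pure. It agrees with $\omega_D$ away from finitely many points, hence it is an $\cO_D$-module, and $D$ obstructs $Z$. Moreover,
\begin{equation}\label{chiQ}
\chi(Q)-\chi(\cO_D)=(K_X+D).D+\ell-\operatorname{length}W.
\end{equation}

The projection $\nu\colon\Gamma\to D$ is finite and generically an isomorphism, and $\Gamma$ has no embedded points. Let $M$ be the restriction of $\cO_{\PP(F)}(1)$ to $\Gamma$. By purity, $Q$ is the image of $F\to\nu_*M$. Near a given point of $D$, a general local section $\sigma$ of $F$ generates $M$ along the fiber of $\nu$. Locally we thus have
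\[
\cO_D\cdot\sigma\subset Q\subset \nu_*M=\nu_*\cO_\Gamma\cdot\sigma.
\]
Comparing colengths gives $\chi(M)-\chi(Q)\leq\chi(\cO_\Gamma)-\chi(\cO_D)$, with equality only if $Q$ is invertible. Therefore
\[
\eta.\Gamma+(K_X+L).D=\deg M\leq \chi(Q)-\chi(\cO_D).
\]
Together with \eqref{chiQ}, this proves \eqref{key}. Equality forces $Q$ to be invertible and $W$ to be empty.
\end{proof}

The numerical conditions on $D$ come from the Hodge index theorem, in the usual way.

\begin{Lemma}\label{hodge}
Assume $L^2>4k$. Let $D\neq 0$ be effective with $D.(L-D)\leq k$, and set $y=L.D/L^2$. Then $D.(L-D)\geq y(1-y)L^2$. If $y<1$, then $D.(L-D)>0$. If $y<\frac12$, then \eqref{bs} holds.
\end{Lemma}

\begin{proof}
We have $y\geq 0$ and $D^2\leq y^2L^2$, with $D^2<0$ when $y=0$. This gives the first two claims. For $y<\frac12$ it also gives $D^2<\frac12L.D$, and hence $\frac12L.D<D.(L-D)\leq k$. Finally, $L-2D$ is big because $L.(L-2D)>0$ and $(L-2D)^2=L^2-4D.(L-D)>0$.
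\end{proof}

\section{The bundles $K_X\otimes E\otimes\det E$}\label{secone}

We begin with the case $m=1$.

\begin{Theorem}\label{thmA}
Let $E$ be nef, and assume
\begin{equation}\label{hypA}
L^2>4k,\qquad s>\frac{2k}{1+\sqrt{1-4k/L^2}}.
\end{equation}
Then $F=K_X\otimes E\otimes\det E$ fails to separate a subscheme $Z$ of length $k$ if and only if $Z$ is obstructed by a divisor satisfying \eqref{bs}.
\end{Theorem}

The bound for $s$ lies between $k$ and $2k$, and tends to $k$ as $L^2$ grows. The proof uses a positivity property of quotient sheaves. For any sheaf $R$, we write $s_2(R)=\ch_2(R)+\frac12c_1^2(R)$.

\begin{Lemma}\label{segre}
Let $R=E/N$ be a quotient sheaf whose torsion is cyclic at the generic point of every curve. Then $s_2(R)\geq 0$.
\end{Lemma}

\begin{proof}
We have $s_2(R)=s-L.c_1(N)+c_2(N)$. Passing to the double dual of $N$ does not increase this number, so we may assume that $N$ is locally free. Let $q=\rk R$. The subscheme $\PP(R)\subset Y$ is the zero scheme of a section of $\mathcal N=\pi^*N^\vee(1)$, with expected dimension $q+1$, and
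\[
s_2(R)=\int_Y \xi^{q+1}\,c_{r-q}(\mathcal N).
\]
Since $\xi$ is nef, it is enough to represent $c_{r-q}(\mathcal N)$ by an effective cycle.

By \cite[Section 6.1]{Ful}, this class is a positive combination of classes $\alpha_i$ supported on the distinguished subvarieties $V_i\subset \PP(R)$. Here $\alpha_i$ is the intersection of the zero section with an irreducible cone of dimension $r+1$ in $\mathcal N|_{V_i}$. In particular $\dim V_i\geq q+1$, and $\alpha_i=[V_i]$ in case of equality.

The fibers of $\PP(R)\to X$ have dimension $q-1$ over the generic point. By hypothesis, they have dimension at most $q$ over the generic point of any curve. Thus, if $\dim V_i>q+1$, then $V_i$ lies in a fiber of $\pi$. There $\mathcal N$ is globally generated, so $\alpha_i$ is effective by \cite[Theorem 12.1]{Ful}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Suppose $Z$ is not separated. Twisting \eqref{ext} by $-K_X-L$, we obtain
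\[
0\to\cO_X\langle-L\rangle\to\mathcal G\to E'\to 0,
\]
where $E'\subset E$ has colength $\ell$. Since $\ch_2(E)=s-\frac12L^2$, we find
\[
c_1(\mathcal G)=0,\qquad \ch_2(\mathcal G)=s-\ell>0.
\]
We measure slopes against the big and nef class $L$, normalized as $c_1.L/(\rk\cdot L^2)$. Harder--Narasimhan filtrations exist for such a class, and semistable torsion-free sheaves satisfy Bogomolov's inequality $2\rk\cdot\ch_2\leq c_1^2$, see \cite[Sections 2 and 5]{GKP}. Let $\mathcal G_1,\dots,\mathcal G_t$ be the Harder--Narasimhan factors of $\mathcal G$, with ranks $r_i$ and slopes $\mu_1>\dots>\mu_t$. By the Hodge index theorem,
\begin{equation}\label{bog}
\ch_2(\mathcal G_i)\leq\tfrac12 r_i\mu_i^2L^2.
\end{equation}
As $\ch_2(\mathcal G)>0$, the slopes are not all zero, so $\mu:=-\mu_t>0$. Let $N\subset\mathcal G$ be the step of the filtration formed by the factors of positive slope, and set
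\[
P=\mathcal G/N,\qquad x=\frac{c_1(N).L}{L^2}=\sum_{\mu_i>0}r_i\mu_i=\sum_{\mu_i<0}r_i|\mu_i|.
\]

Since $E$ is nef, every quotient of $E'$ or of $E$ has nonnegative degree. The composition $\cO_X\langle-L\rangle\to\mathcal G_t$ is therefore nonzero, hence injective. It follows that $N$ embeds in $E$. The quotient $R=E/N$ has nonnegative degree, so
\[
r_t\mu\leq x\leq 1.
\]

We claim that $\mu>\frac12$. Granting this, $r_t=1$. Undoing the twist, the quotient $\mathcal G_t$ gives a map from $G$ to a line bundle which is nonzero on $K_X$. We can write it as $G\to K_X(D_0)$ with $D_0$ effective, and
\[
L.D_0=(1-\mu)L^2<\tfrac12L^2.
\]
Proposition~\ref{curve} and Lemma~\ref{hodge} then complete the proof.

To prove the claim, note that \eqref{bog} gives
\[
\ch_2(N)\leq\tfrac12x^2L^2,\qquad \ch_2(P)\leq\tfrac12\mu xL^2.
\]
Adding these, we obtain
\begin{equation}\label{in1}
s-k\leq\tfrac12x(x+\mu)L^2.
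\end{equation}
Away from finitely many points, $R$ is the quotient of the torsion-free sheaf $P$ by a line bundle, so Lemma~\ref{segre} applies. Using also $c_1^2(N)\leq x^2L^2$, we find
\begin{align*}
\ch_2(P)&=\tfrac12L^2+\ch_2(R)-\ell=s_2(R)+c_1(N).L-\tfrac12c_1^2(N)-\ell\\
&\geq\big(x-\tfrac12x^2\big)L^2-k.
\end{align*}
Comparing with the upper bound for $\ch_2(P)$ yields
\begin{equation}\label{in2}
xL^2-k\leq\tfrac12x(x+\mu)L^2.
\end{equation}

Now suppose $\mu\leq\frac12$. If $\frac12\leq x\leq 1$, then \eqref{in2} gives $k\geq(\frac34x-\frac12x^2)L^2\geq\frac14L^2$, which is excluded. If $x<\frac12$, then \eqref{in2} and $\mu\leq x$ give $x(1-x)L^2\leq k$. Hence $x$ is at most the smaller root $x_0$ of the equation $x_0(1-x_0)L^2=k$. By \eqref{in1},
\[
s\leq k+x_0^2L^2=x_0L^2=\frac{2k}{1+\sqrt{1-4k/L^2}},
\]
which contradicts \eqref{hypA}. The claim follows.
\end{proof}

\begin{Remark}
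A condition on $s$ is needed however positive $L$ is. Take $k$ distinct points $Z\subset\PP^2$, and $L=\cO(d)$ with $d>2k$. No divisor satisfies \eqref{bs}. For $r\geq 2$, general sections of $I_Z\otimes L$ define a vector bundle $E$ through the sequence
\[
0\to E^\vee\to\cO^{r+1}\to I_Z\otimes L\to 0.
\]
Its dual is $0\to L^{-1}\to\cO^{r+1}\to E\to\cO_Z\to 0$. Thus $E$ is generated away from $Z$, hence nef, and $s=k$. The first sequence shows that $H^1(F)=0$, while the second shows that the kernel of $F\to\cO_Z$ has $h^1=1$. Therefore $Z$ is not separated, and the bound for $s$ in \eqref{hypA} is optimal when $L^2$ is large.
\end{Remark}

\section{Symmetric powers}\label{secsym}

For a zero-dimensional subscheme $Z$ of length $k$, let $e=e(Z)$ be the sum of the Hilbert--Samuel multiplicities of $I_Z$ at the points of $Z$. We have $e=k$ for local complete intersections, and $k\leq e\leq 2k$ in general by Lech's inequality \cite{Le}.

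\begin{Theorem}\label{thmB}
Let $E$ be nef, let $Z$ have length $k$, and assume $s>4e(Z)$. For any $m\geq 0$, the bundle $F=K_X\otimes\sym^mE\otimes\det E$ fails to separate $Z$ if and only if $Z$ is obstructed by a divisor $D$ with
\[
L-D\text{ big},\qquad 0<D.(L-D)\leq k.
\]
The divisor can be chosen as in Proposition~$\ref{curve}$. If $s>\frac{25}{4}e(Z)$, it can also be chosen to satisfy \eqref{bs}.
\end{Theorem}

Taking a minimal reduction of $I_Z$ at each point of $Z$, we fix an ideal
\[
I\subset I_Z
\]
of colength $e$ which is locally generated by two elements.

\subsection{An existence result} The following statement is the main step. It produces divisors which are very singular over $Z$, but Kawamata log terminal (klt) along the general fiber.

\begin{Proposition}\label{klt}
Let $t_0>0$ be a rational number with $e\,t_0^2<s$. For some sufficiently divisible $p$, there is a nonzero section
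\[
\sigma\in H^0\big(X,I^{t_0p}\cdot\sym^{rp}E\big)\subset H^0(Y,rp\,\xi)
\]
such that the pair $\big(Y,\frac1p\dv\sigma\big)$ is klt over the generic point of $X$.
\end{Proposition}

Below, $p$ runs over the multiples of a fixed integer, chosen so that $p\gamma$ and $t_0p$ are integral. Let $\Phi\cong\PP^{r-1}$ be a very general fiber of $\pi$. By \eqref{basic}, $r\xi$ restricts to $-K_\Phi$. We set
\[
R_p^j=H^0\big(X,I^j\cdot\sym^{rp}E\big),\qquad W_p^j=\operatorname{Image}\big(R_p^j\to H^0(\Phi,-pK_\Phi)\big).
\]
Since $\Phi$ is very general, $\dim W_p^j$ is the rank of the subsheaf generated by $R_p^j$.

\begin{Lemma}\label{count}
We have $\dim R_p^j/R_p^{j+1}\leq e\,(j+1)\dim W_p^j$.
\end{Lemma}

\begin{proof}
Let $\widehat\cO$ be the product of the completed local rings at the points of $Z$, and let $u_1,u_2$ generate $I\widehat\cO$. Then $\widehat\cO$ is free of rank $e$ over $\Lambda=\CC[[u_1,u_2]]$. The completion of $\sym^{rp}E$ is a free $\Lambda$-module, whose $I$-adic filtration is given by the order in $u_1,u_2$. The sections in $R_p^j$ span a $\Lambda$-submodule of rank at most $\rho=e\dim W_p^j$.

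Taking terms of degree $j$ identifies $R_p^j/R_p^{j+1}$ with a space of vectors of binary forms of degree $j$. These vectors have rank at most $\rho$ over $\CC(u_1,u_2)$, because any nonzero minor is the leading term of the corresponding minor of the sections. Hence the projection to some set of at most $\rho$ coordinates is injective on their span. Each coordinate lies in a space of dimension $j+1$.
\end{proof}

Assume for the moment that $r\geq 2$. For a divisorial valuation $v$ over $\Phi$, let $A(v)$ be its log discrepancy, and set
\[
f_v(\tau)=\lim_{p\to\infty}\frac{\dim\{w\in H^0(-pK_\Phi)\colon v(w)\geq\tau p\}}{h^0(-pK_\Phi)},\qquad S(v)=\int_0^\infty f_v(\tau)\,\mathrm d\tau.
\]
Thus $f_v(\tau)=1$ for $\tau\leq 0$. Projective space is K-semistable. In the valuative form due to K.~Fujita and Li \cite{Fu,Li}, see also \cite[Section 7]{BJ}, this states that
\begin{equation}\label{kss}
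S(v)\leq A(v)\quad\text{for all }v.
\end{equation}

\begin{Lemma}\label{moment}
For $\alpha\geq 0$ and $\beta>0$, we have
\[
\int_0^\infty t\,f_v\big(\beta(t-\alpha)\big)\,\mathrm dt\leq\frac r{r+1}\Big(\alpha+\frac{S(v)}\beta\Big)^2.
\]
\end{Lemma}

\begin{proof}
Write $S=S(v)$. We compare $f_v$ with $g(\tau)=\max(0,1-\frac{\tau}{rS})^{r-1}$, which has the same integral over $[0,\infty)$ and the same value at $0$. The function $f_v^{1/(r-1)}$ is concave where it is positive \cite[Theorem 11.4.9]{L}. Hence $f_v$ vanishes beyond $rS$, and there exists $\tau_0$ such that $f_v\geq g$ on $[0,\tau_0]$ and $f_v\leq g$ afterwards. Consequently $\int_0^\infty(\tau-\tau_0)(f_v-g)\,\mathrm d\tau\leq 0$, that is,
\[
\int_0^\infty\tau f_v\,\mathrm d\tau\leq\int_0^\infty\tau g\,\mathrm d\tau=\frac r{r+1}S^2.
\]
The integral in the lemma is therefore at most $\frac12\alpha^2+\alpha\frac S\beta+\frac r{r+1}\frac{S^2}{\beta^2}$. We conclude using $\frac12\leq\frac r{r+1}$.
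\end{proof}

\begin{proof}[Proof of Proposition \ref{klt}]
Since $\xi$ is nef, asymptotic Riemann--Roch gives
\[
\dim R_p^0\sim s\,\frac{(rp)^{r+1}}{(r+1)!}\sim\frac r{r+1}\,s\,p^2\,h^0(-pK_\Phi).
\]
Summing Lemma~\ref{count} over $j$, we obtain
\begin{equation}\label{mass}
\frac r{r+1}\,s\leq e\cdot\limsup_{p\to\infty}\frac1{p^2}\sum_{j\geq 0}(j+1)\frac{\dim W_p^j}{h^0(-pK_\Phi)}.
\end{equation}
If $W_p^j$ vanished whenever $j>t_0p$, the right side would be at most $\frac12e\,t_0^2<\frac12s$, which is impossible. Hence
\begin{equation}\label{nonzero}
W_p^j\neq 0\quad\text{for some $p$ and some }j>t_0p.
\end{equation}
This settles the case $r=1$, so let $r\geq 2$.

The base ideals $\mathfrak b_p\subset\cO_\Phi$ of the linear series $W_p^{t_0p}$ form a graded sequence. Writing $v(\mathfrak b_\bullet)=\inf_p v(\mathfrak b_p)/p$, its log canonical threshold is
\begin{equation}\label{lct}
\lct(\mathfrak b_\bullet)=\sup_p\, p\cdot\lct(\mathfrak b_p)=\inf_v\frac{A(v)}{v(\mathfrak b_\bullet)},
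\end{equation}
the infimum being over divisorial valuations \cite[Section 2]{JM}.

It suffices to show that $\lct(\mathfrak b_\bullet)>1$. Indeed, in this case $(\Phi,\frac1p\dv w)$ is klt for suitable $p\geq 2$ and general $w\in W_p^{t_0p}$, by \cite[Proposition 9.2.26]{L}. Lift $w$ to $\sigma\in R_p^{t_0p}$. By the restriction theorem for multiplier ideals \cite[Section 9.5]{L}, the pair $(Y,\frac1p\dv\sigma)$ is klt near $\Phi$, hence over a nonempty open subset of $X$.

Suppose instead that $\lct(\mathfrak b_\bullet)\leq 1$, and fix $0<\epsilon<1$. By \eqref{lct} and \eqref{kss}, there is a divisorial valuation $v$ with
\begin{equation}\label{bad}
v(\mathfrak b_\bullet)\geq(1-\epsilon)A(v)\geq(1-\epsilon)S(v).
\end{equation}
For $t\geq 0$, define
\[
\varphi(t)=\inf\Big\{\frac{v(w)}p\colon\ 0\neq w\in W_p^j,\ j\geq tp\Big\}.
\]
The function $\varphi$ is nondecreasing, and it is convex because $W_p^j\cdot W_{p'}^{j'}\subset W_{p+p'}^{j+j'}$. By \eqref{nonzero} it is finite near $t_0$, and $\varphi(t_0)=v(\mathfrak b_\bullet)>0$.

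Furthermore $\varphi(0)=0$. Indeed, $\xi$ is big and nef, so there is an effective divisor $\Theta$ such that $\xi-c\,\Theta$ is ample for all small $c>0$. The very general fiber $\Phi$ is not contained in $\Theta$, and thus $\varphi(0)\leq rc\,v(\Theta|_\Phi)$ for all small rational $c>0$.

A supporting line of $\varphi$ at $t_0$ therefore has the form $\beta(t-\alpha)$, with
\[
\beta>0,\qquad\alpha\geq 0,\qquad\alpha+\frac{\varphi(t_0)}\beta=t_0.
\]
Every $w\in W_p^j$ satisfies $v(w)\geq\beta(j-\alpha p)$. The ratios defining $f_v$ are monotone in $\tau$, bounded by $1$, and vanish for $\tau$ beyond a bound independent of $p$. We can thus pass to the limit in the Riemann sums \eqref{mass}. Using Lemma~\ref{moment} and \eqref{bad}, we find
\[
\frac r{r+1}\,s\leq e\int_0^\infty t\,f_v\big(\beta(t-\alpha)\big)\,\mathrm dt\leq\frac r{r+1}\,e\Big(\alpha+\frac{S(v)}\beta\Big)^2\leq\frac r{r+1}\cdot\frac{e\,t_0^2}{(1-\epsilon)^2}.
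\]
For small $\epsilon$, this contradicts $e\,t_0^2<s$.
\end{proof}

\begin{Remark}
The last part of the argument is a second moment version of the inequality of Xu and Zhuang \cite{XZ}, which bounds the expected value of a filtration on a K-semistable Fano variety by its log canonical slope.
\end{Remark}

\subsection{Proof of the criterion} We use the canonical bundle formula of Kawamata and Ambro \cite[Theorem 0.2]{A}, \cite{K}, in the following form. Let $\Delta_1\geq 0$ be a $\QQ$-divisor such that $(Y,\Delta_1)$ is klt over the generic point of $X$, and $K_Y+\Delta_1\sim_\QQ\pi^*(K_X+L)$. For each irreducible curve $C\subset X$, let $1-b_C$ be the largest real number $c$ such that $(Y,\Delta_1+c\,\pi^*C)$ has nonnegative log discrepancies over the generic point of $C$. Then $B=\sum b_C\,C$ is an effective $\QQ$-divisor, and $L-B$ is the pushforward of a nef class from a birational model of $X$. In particular,
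\begin{equation}\label{cbf}
L-B\text{ is pseudoeffective.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmB}]
Suppose $Z$ is not separated, and form the extension \eqref{ext}. Since $s>4e$, we can apply Proposition~\ref{klt} with some $t_0>2$. We set
\[
\Delta_1=\frac1p\dv\sigma\sim_\QQ r\xi,\qquad\theta=\frac2{t_0}<1,\qquad\Delta=\theta\Delta_1.
\]
The ideal $\mathfrak a=I\cdot\cO_Y$ is locally generated by two elements, and $\sigma$ vanishes along $\mathfrak a^{t_0p}$. By Skoda's theorem \cite[Section 9.6]{L}, the multiplier ideals satisfy
\[
\cJ(\Delta)\subset\cJ(\mathfrak a^2)\subset\mathfrak a.
\]
Consequently
\[
F_\Delta:=\pi_*\big(\cO_Y(K_Y+(r+m)\xi)\otimes\cJ(\Delta)\big)\subset I\cdot F\subset F'.
\]
The class $(r+m)\xi-\Delta$ is a positive multiple of $\xi$, so it is big and nef. Nadel vanishing and the Leray spectral sequence give
\begin{equation}\label{nadel}
\Ext^1(F_\Delta,K_X)=H^1(X,F_\Delta)^\vee=0.
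\end{equation}

Next we show that $F_\Delta$ is not too small. By \eqref{basic}, the canonical bundle formula applies to $\Delta_1$. Set $D_0=\lfloor\theta B\rfloor$. Let $v$ be a divisorial valuation over $Y$ whose center maps onto a curve $C$. By the definition of $b_C$, and because $\pi^*C$ is smooth over the generic point of $C$, we have
\[
v(\Delta_1)+(1-b_C)\,v(\pi^*C)\leq A(v),\qquad v(\pi^*C)\leq A(v).
\]
We add these with weights $\theta$ and $1-\theta$. Since $v(\pi^*C)>0$ and $\theta b_C-1<\lfloor\theta b_C\rfloor$, we obtain
\[
v(\Delta)\leq A(v)+(\theta b_C-1)\,v(\pi^*C)<A(v)+v(\pi^*D_0).
\]
If the center of $v$ dominates $X$, then $v(\Delta)<A(v)$ by the klt property. Therefore $\cO_Y(-\pi^*D_0)\subset\cJ(\Delta)$ outside finitely many fibers, and
\begin{equation}\label{lower}
F(-D_0)\subset F_\Delta\quad\text{away from finitely many points.}
\end{equation}

By \eqref{nadel}, the preimage of $F_\Delta$ in $G$ splits as $K_X\oplus F_\Delta$. By \eqref{lower}, this preimage contains $G(-D_0)$ away from finitely many points. Projecting to $K_X$, we obtain a map $G\to K_X(D_0)$ there, which restricts to the natural inclusion on $K_X$. It extends across the missing points since the target is a line bundle.

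Proposition~\ref{curve} now yields an obstructing divisor $0<D\leq\theta B$ with $D.(L-D)\leq k$. By \eqref{cbf}, the class $\theta L-D$ is pseudoeffective. As $L^2\geq s>4k$, it follows that $L-D$ is big and that $y=L.D/L^2\leq\theta$. Lemma~\ref{hodge} gives $D.(L-D)>0$.

If $s>\frac{25}4e$, we take $t_0=\frac52$, so that $y\leq\frac45$. Then $y(1-y)\leq k/L^2<\frac4{25}$ forces $y<\frac15$, and \eqref{bs} follows from Lemma~\ref{hodge}.
\end{proof}

\begin{Remark}
The constant $4$ cannot be lowered in Theorem~\ref{thmA} or Theorem~\ref{thmB}. Let $X$ be an abelian surface whose N\'eron--Severi group is generated by an ample class $L$ with $L^2=4k$. There is no effective $D\neq 0$ with $L-D$ big, and yet $L$ is not $(k-1)$-very ample \cite{BaS}. A minimal subscheme which $L$ fails to separate is Gorenstein, hence a local complete intersection. For $r\geq 2$, the bundle $E=L\oplus\cO_X^{r-1}$ has $s=L^2=4k$, and $L$ is a summand of every $F_m$.
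\end{Remark}

\section{Scrolls}\label{secscroll}

When $E$ is ample, the term $\eta.\Gamma$ in \eqref{key} rules out the exceptional curves in small length. In this section, $E$ is an ordinary vector bundle, with no twist.

\begin{Theorem}\label{thmC}
Let $E$ be an ample vector bundle over $X$, and let $n=r+1$ be the dimension of $Y=\PP(E)$.
\begin{itemize}
\item[$(i)$] If $\xi^n\geq 5$, then $K_X\otimes\sym^mE\otimes\det E$ is globally generated for all $m\geq 1$.
\item[$(ii)$] If $\xi^n\geq 9$, then $K_Y+j\xi$ is very ample for all $j\geq n+1$.
\end{itemize}
\end{Theorem}

\begin{proof}
For $m\geq 1$ the class $\eta$ is ample and integral. Hence any divisor produced by Theorem~\ref{thmB} satisfies
\begin{equation}\label{two}
\eta.\Gamma\geq 1,\qquad D.(L-D)\geq 1.
\end{equation}
If $Z$ is a point, this contradicts \eqref{key}. Part $(i)$ follows.

For $(ii)$, write $j=r+m$ with $m\geq 2$. Suppose that the line bundle $\mathcal A=\cO_Y(K_Y+j\xi)$ does not separate a subscheme $\zeta\subset Y$ of length $2$. By $(i)$, $\zeta$ is not contained in a fiber. Thus $\pi$ maps $\zeta$ isomorphically onto a subscheme $Z\subset X$, with $e(Z)=2$.

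In the construction of Section~\ref{seccurves}, we choose $\lambda$ to factor through the quotient $F\otimes\cO_Z\to\pi_*(\mathcal A|_\zeta)$, and we apply Theorem~\ref{thmB}. By \eqref{two}, equality holds in \eqref{key}, with
\[
\ell=2,\qquad T=\pi_*(\mathcal A|_\zeta),\qquad \eta.\Gamma=1.
\]
The last equation shows that $D$ is integral. By Proposition~\ref{curve}, $Q$ is a line bundle, so $\Gamma=\PP(Q)\cong D$. Furthermore, $T=Q/\omega_D$. Under the relative Veronese embedding $Y\subset\PP(\sym^mE)$, the scheme $\zeta=\PP(T)$ is therefore a Cartier divisor of degree $2$ on $\Gamma$.

The subvariety $Y$ is cut out by the bundle of quadrics
\[
U=\ker\big(\sym^2\sym^mE\to\sym^{2m}E\big).
\]
As a direct summand of an ample bundle, $U$ is ample or zero. The map $U|_\Gamma\to\cO_\Gamma(2\eta)$ vanishes along $\zeta$, so it factors through the line bundle $\cO_\Gamma(2\eta-\zeta)$ of degree $0$. It must then be zero, which means that $\Gamma\subset Y$. But this gives $1=\eta.\Gamma=m\,\xi.\Gamma\geq 2$, a contradiction.
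\end{proof}

\begin{Remark}
The last step is close in spirit to the rank estimate used over curves in \cite{D}. The ranges $m\geq 1$ and $j\geq n+1$ cannot be enlarged, whatever the degree. To see this, let $X$ be a product of two elliptic curves, and let $E$ be an ample line bundle of degree $1$ on the first factor.
\end{Remark}

\begin{Corollary}\label{cordem}
For $E$ ample, $h\geq 3$ and $m_1+\dots+m_h\geq 1$, the bundle \eqref{dem} is globally generated.
\end{Corollary}

\begin{proof}
It is a summand of the bundle $F_m$ attached to $E^{\oplus h}$, for $m=\sum m_i$. We have $s_2(E^{\oplus h})=hs+\binom h2L^2\geq 6$, so Theorem~\ref{thmC}$(i)$ applies.
\end{proof}

\begin{Example}
Let $X$ be a smooth compact ball quotient. Then $\Omega_X$ is ample, with $s=6\chi(\cO_X)\geq 6$. Hence $\sym^m\Omega_X\otimes K_X^{\otimes 2}$ is globally generated for all $m\geq 1$. This includes the fake projective planes, for which neither $\Omega_X$ nor $K_X$ has sections.
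\end{Example}

\section{Big and nef tautological bundles}\label{sectaut}

We return to the Hilbert scheme, and again allow $E$ to be $\QQ$-twisted.

\begin{Theorem}\label{thmD}
Let $E$ be nef, with $L.C\geq 2k$ for every curve $C\subset X$. Assume that either
\[
F=F_1,\quad L^2>4k,\quad s\geq 2k,\qquad\text{or}\qquad F=F_m,\quad s\geq 13k.
\]
Then $F^{[k]}$ is globally generated. It is big and nef in each of the following cases:
\begin{itemize}
\item[$(i)$] the hypotheses hold with $2k$ in place of $k$;
\item[$(ii)$] $F=F_1$ satisfies $\chi(F,F)\leq\chi(\cO_X)$, and $X$ is a $K3$, abelian or bielliptic surface, or $X$ is an Enriques surface and $r$ is odd.
\end{itemize}
\end{Theorem}

\begin{proof}
No effective divisor satisfies \eqref{bs}. Thus $F$ is $(k-1)$-very ample, by Theorem~\ref{thmA}, or by Theorem~\ref{thmB} and the bound $e(Z)\leq 2k$. This proves global generation.

In case $(i)$, $F$ separates all subschemes of length at most $2k$. We show that the morphism $\PP(F^{[k]})\to\PP(H^0(F))$ is generically injective, which implies bigness. A general point of the source is a pair $(Z,\lambda)$, where $Z$ is reduced and the linear form $\lambda$ is nonzero on the fiber of $F$ at each point of $Z$. Suppose $(Z',\lambda')$ has the same image. Since $F$ separates $Z\cup Z'$, the forms $\lambda$ and $\lambda'$ are proportional on $H^0(F\otimes\cO_{Z\cup Z'})$. Hence $Z\subset Z'$, and the two points coincide.

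In case $(ii)$, we use \cite[Theorems 2.1, 3.1 and 3.6]{O}. These state that $F^{[k]}$ is big and nef when $F$ is $(k-1)$-very ample, $\chi(F,F)\leq\chi(\cO_X)$ and $\chi(F)\geq(r+2)k$. Over Enriques surfaces, they require odd rank and $\chi(F)\geq 2(r+1)k$. Both bounds hold, since Riemann--Roch gives
\[
\chi(F)=r\chi(\cO_X)+s+\frac{r+1}2L^2>2(r+1)k.\qedhere
\]
\end{proof}

\begin{Example}
Let $(X,H)$ be a principally polarized abelian surface of Picard rank $1$. For coprime positive integers $a$, $b$, let $F$ be a simple semihomogeneous bundle of rank $r=a^2$ and slope $\frac baH$. It is shown in \cite[Example 3.4]{O} that $F^{[k]}$ is big and nef for $b>a^2k$. Writing $F=F_1$, the twisted bundle $E$ is nef, since it splits into ample summands after an isogeny. We have
\[
L=\frac{ab}{a^2+1}H,\qquad s=\frac{r+1}{2r}L^2,\qquad\chi(F,F)=0.
\]
For $k\geq 3$, Theorem~\ref{thmD}$(ii)$ shows that $b\geq\big(a+\frac1a\big)k$ is enough.
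\end{Example}

\end{document}
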